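# A short proof of the Evans–Menegaki theorem on steady states of the nonlinear BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Menegaki proved that the one-dimensional nonlinear BGK equation between two diffusely reflecting walls has a steady state when the wall temperatures are large and well separated. They also estimated its density, pressure and temperature. We prove their theorem from one estimate for a scalar ODE and the contraction principle. The proof needs no separation of the temperatures and gives sharper estimates. A separate final section shows that a steady state exists for all temperatures and Knudsen numbers, and that it is unique in the rarefied regime.

## 1. Introduction

### The problem

Let $\kappa>0$ and $0<T_1\le T_2$. For a function $f(x,v)$ on $\Omega=[0,1]\times(\mathbb R\setminus\{0\})$, put

$$\rho_f=\int f\,dv,\qquad P_f=\int v^2f\,dv,\qquad T_f=P_f/\rho_f .$$

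The centred Maxwellian with density $\rho_f$ and temperature $T_f$ is

$$S_f=m(\rho_f,P_f,v),\qquad m(\rho,P,v)=\frac{\rho^{3/2}}{\sqrt{2\pi P}}\,e^{-\rho v^2/(2P)} .$$

The wall Maxwellians are $W_i(v)=T_i^{-1}e^{-v^2/(2T_i)}$, so that $\int_0^\infty vW_i\,dv=1$. The stationary problem is

$$\kappa v\,\partial_xf=S_f-f, \tag{1}$$

$$f(0,v)=W_1(v)\int_{w<0}|w|f(0,w)\,dw\qquad(v>0), \tag{2}$$

$$f(1,v)=W_2(v)\int_{w>0}wf(1,w)\,dw\qquad(v<0). \tag{3}$$

A *steady state* is a continuous function $f\ge0$ on $\Omega$, of class $C^1$ in $x$, that satisfies (1)–(3) pointwise and whose moments $\rho_f,P_f$ are continuous and positive on $[0,1]$. Its *mass* is $\int_0^1\rho_f\,dx$. Positive multiples of steady states are steady states.

### Previous results

Evans and Menegaki [4, Theorem 1] assume, for suitable positive constants $\gamma_1,\gamma_2$, that

$$\text{(C1)}\ \ \kappa^2T_1>\gamma_2,\qquad\qquad \text{(C2)}\ \ \sqrt{T_2}-\sqrt{T_1}\ge\gamma_1\kappa^{1/2}T_2^{1/4}.$$

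They obtain a steady state of mass one with zero momentum and $\frac12$-Hölder temperature. With $\delta=\kappa^{-1/2}T_1^{-1/4}$ and a further constant $\gamma_0$, it satisfies

$$1-\gamma_0\delta\le\rho_f\le1+\gamma_1\delta,\qquad \sqrt{T_1T_2}\lesssim P_f\lesssim\sqrt{T_1T_2},$$

$$\sqrt{T_1T_2}\,(1-\gamma_1\delta)\lesssim T_f\lesssim\sqrt{T_1T_2}\,(1+\gamma_0\delta).$$

Their proof freezes the temperature profile and constructs a Markov process for the resulting linear BGK equation. Doeblin's theorem gives its invariant measure. They then estimate the boundary fluxes and the moments, prove Hölder bounds and continuous dependence on the profile, and apply Schauder's theorem. They leave uniqueness open. I know of no other proof of this theorem, and it is the result quoted for this problem in [9] and in the recent paper [5].

There are related results for other slab problems. Ukai [8] treated the BGK equation with prescribed inflow by applying Schauder's theorem to the macroscopic fields. Bang and Yun [2] used a contraction at large Knudsen number for the ellipsoidal BGK model with $v\in\mathbb R^3$ and prescribed inflow. Brull and Yun [3] extended that argument to mixed boundary conditions, including diffuse reflection, by prescribing the total boundary flux and reformulating the boundary conditions. The thresholds in [2, 3] depend on the boundary data, and their theorems do not give the estimates above. Arkeryd and Nouri [1] used entropy production to solve the stationary Boltzmann equation in a slab with diffuse reflection.

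### What is new

Put

$$\varepsilon=\frac1{\kappa\sqrt{T_1}},\qquad \theta=\sqrt{T_1T_2},\qquad \omega(t)=t\log(e+1/t),\quad\omega(0)=0 .$$

The function $\omega$ is increasing and satisfies $\omega(t)\ge t$. Also $\omega(t)\le2\sqrt t$ for $t\le1$.

**Theorem 1.** *There are absolute constants $\varepsilon_0\in(0,1]$ and $C$ such that, if $\varepsilon\le\varepsilon_0$, there is a steady state $f$ of mass one with $\int vf\,dv\equiv0$ and constant pressure. For all $x,y\in[0,1]$ it satisfies*

$$\begin{gathered}|\rho_f(x)-1|+\Big|\frac{P_f}{\theta}-1\Big|+\Big|\frac{T_f(x)}{\theta}-1\Big|\le C\omega(\varepsilon),\\ |T_f(x)-T_f(y)|\le C\theta\,\omega(\varepsilon|x-y|).\end{gathered}\tag{4}$$

This contains the whole Evans–Menegaki theorem. Indeed, (C2) implies $T_1<T_2$, and $\omega(\varepsilon)\le2\sqrt\varepsilon=2\delta$. Decrease $\varepsilon_0$ so that $C\omega(\varepsilon_0)\le\frac12$, and take $\gamma_2=\varepsilon_0^{-2}$ and $\gamma_0=\gamma_1=2C$. Condition (C2) is not otherwise needed. The error improves from $\sqrt\varepsilon$ to $\varepsilon\log(e+1/\varepsilon)$, and Hölder continuity improves to log-Lipschitz continuity.

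The main contribution is the proof, which is all in Section 2. The idea of contracting at large Knudsen number, with a logarithmic loss from slow particles, appears in [2, 3]. Three choices make the argument short and uniform in $T_2/T_1$.

1. **Perturb the collisionless steady state.** This classical explicit state has density $1$ and temperature $\sqrt{T_1T_2}$, so no asymptotics have to be computed.
2. **Prescribe the inflow at the hot wall.** The linear problem then consists of scalar ODEs, solved first for $v<0$ and then for $v>0$. Conservation of mass restores (3) at the fixed point. This removes the Markov process, Doeblin's theorem, and the nearly singular system for the two wall fluxes in [4].
3. **Bound everything by one function of $v$.** A single estimate then gives the invariant ball, the contraction, the error bounds and the modulus of continuity.

Section 3 proves the following complement, which is not used for Theorem 1. To my knowledge it is also new.

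**Theorem 2.**

*(a) A steady state of mass one exists for all $\kappa>0$ and $0<T_1\le T_2$.*

*(b) If $\varepsilon\le A$, every steady state of mass one has zero momentum and constant pressure, and satisfies (4) and $\rho_f,\,P_f/\theta\in[1/C,C]$, with $C$ depending only on $A$.*

*(c) If $\varepsilon$ is below an absolute constant, the steady state of mass one is unique.*

In particular, $\gamma_2$ in (C1) may be any positive number.

## 2. Proof of Theorem 1

### Normalisation

Replacing $f(x,v)$ by $\sqrt\theta f(x,\sqrt\theta v)$ changes $(\kappa,T_1,T_2)$ into $(\kappa\sqrt\theta,T_1/\theta,T_2/\theta)$. It preserves $\varepsilon$ and $\rho_f$, and divides $P_f$ and $T_f$ by $\theta$. So from now on we assume that $T_1T_2=1$. In particular, $T_1\le1\le T_2$.

The collisionless steady state is

$$F(v)=\begin{cases}jW_1(v),&v>0,\\ jW_2(v),&v<0,\end{cases}\qquad j=\frac{\sqrt{2/\pi}}{\sqrt{T_1}+\sqrt{T_2}}.$$

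It satisfies (2) and (3). Since $\int_0^\infty W_i\,dv=\sqrt{\pi/(2T_i)}$ and $\int_0^\infty v^2W_i\,dv=\sqrt{\pi T_i/2}$, we have

$$\rho_F=P_F=1,\qquad \tfrac13\sqrt{T_1}\le j\le\sqrt{T_1}. \tag{5}$$

Fix $A\ge8$, assume $\varepsilon\le A$, and put

$$G(v)=F(v)+e^{-v^2/A},\qquad \|u\|=\int(1+v^2)|u(v)|\,dv .$$

The letters $c,C$ denote positive constants depending only on $A$. For Theorem 1 we take $A=8$, so they are absolute. Other values of $A$ occur only in Section 3.

### Step 1. The linear estimate

**Lemma 1.** *Let $s$ be continuous on $\Omega$, with $|s|\le KG$. The problem*

$$\kappa v\,\partial_xg+g=s,\qquad g(1,v)=0\ \ (v<0),\qquad g\text{ satisfies (2)}$$

*has a unique solution $g=Ls$. It is continuous on $\Omega$, linear in $s$, and satisfies*

$$|g|\le CKG,\qquad \|g(x,\cdot)\|\le CK\omega(\varepsilon),\qquad \|g(x,\cdot)-g(y,\cdot)\|\le CK\omega(\varepsilon|x-y|).$$

*Proof.* Let $x_v=0$ for $v>0$ and $x_v=1$ for $v<0$. The ODE is equivalent to

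$$g(x,v)=e^{-(x-x_v)/(\kappa v)}g(x_v,v)+\int_{x_v}^xe^{-(x-y)/(\kappa v)}s(y,v)\,\frac{dy}{\kappa v}. \tag{6}$$

This determines $g$ for $v<0$. Then (2) determines $g(0,v)$ for $v>0$, and (6) determines $g$ for $v>0$. Existence, uniqueness, continuity and linearity follow.

For the estimates, take $K=1$ and put $G_h(v)=G(v)\min\{1,h/(\kappa|v|)\}$. Formula (6) is a weighted average of $g(x_v,v)$ and the values of $s(\cdot,v)$. The latter have total weight at most $1-e^{-1/(\kappa|v|)}$. Hence

$$|g(x,v)|\le|g(x_v,v)|+G_1(v).$$

For $v<0$ this gives $|v\,g(0,v)|\le G(v)/\kappa$. So for $v>0$, by (2) and (5),

$$|g(0,v)|\le\frac{C}{\kappa}W_1(v)=\frac{C}{\kappa j}F(v)\le C\varepsilon G(v).$$

Thus $|g|\le C\varepsilon G+G_1\le CG$ on $\Omega$. The ODE now gives $|\partial_xg|\le CG/(\kappa|v|)$, so $|g(x,v)-g(y,v)|\le CG_{|x-y|}(v)$. It remains to show that $\|G_h\|\le C\omega(\varepsilon h)$.

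For $k\in\{0,2\}$ and $t>0$,

$$\int_0^\infty u^ke^{-u^2/2}\min\{1,t/u\}\,du\le C\omega(t).$$

This is clear for $t\ge1$. For $t<1$, splitting at $u=t$ and $u=1$ gives the bound $t+t\log(1/t)+Ct$. Substituting $v=\sqrt T\,u$, we get for every $T\ge T_1$

$$\int_0^\infty v^ke^{-v^2/(2T)}\min\Big\{1,\frac h{\kappa v}\Big\}\,dv\le C\omega(\varepsilon h)\int_0^\infty v^ke^{-v^2/(2T)}\,dv .$$

On each half-line, $G$ is a positive combination of two such Gaussians. Therefore $\|G_h\|\le C\omega(\varepsilon h)\|G\|$, and $\|G\|\le C$ by (5). ∎

### Step 2. The contraction

Let $X=C([0,1];L^1((1+v^2)dv))$, with norm $\|g\|_X=\max_x\|g(x,\cdot)\|$. Let $B=\{g\in X:\|g\|_X\le\frac12\}$.

For $g\in B$, the pair $(\rho_{F+g},P_{F+g})$ is continuous in $x$ and takes values in the square $[\frac12,\frac32]^2$. On this square, $m$, $|\partial_\rho m|$ and $|\partial_Pm|$ are at most $C(1+v^2)e^{-v^2/6}\le CG$. Hence, for $g,\tilde g\in B$,

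$$|S_{F+g}-F|\le CG,\qquad |S_{F+g}-S_{F+\tilde g}|\le C\|g-\tilde g\|_X\,G .$$

By Lemma 1, the map $\Psi(g)=L(S_{F+g}-F)$ sends $B$ into $X$, and

$$\|\Psi(g)\|_X\le C\omega(\varepsilon),\qquad \|\Psi(g)-\Psi(\tilde g)\|_X\le C\omega(\varepsilon)\|g-\tilde g\|_X .$$

Choose $\varepsilon_0\le1$ with $C\omega(\varepsilon_0)\le\frac12$. For $\varepsilon\le\varepsilon_0$, the map $\Psi$ is a contraction of $B$ and has a unique fixed point $g$. The function $f=F+g$ satisfies

$$f=F+L(S_f-F). \tag{7}$$

### Step 3. A solution of (7) is a steady state

Since $F$ is independent of $x$ and satisfies (2), equation (7) says exactly that $f$ satisfies (1), (2) and

$$f(1,v)=jW_2(v)\qquad(v<0). \tag{8}$$

Apply (6) to $f$, with source $S_f>0$. It gives $f>0$ for $v<0$ and then, by (2), for $v>0$.

Put $J(x)=\int vf\,dv$. Both $f$ and $S_f$ are bounded by a fixed Gaussian, so we may integrate (1) against $1$ and $v$. This gives

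$$J'=0,\qquad \kappa P_f'=-J .$$

By (2), $J(0)=0$. Hence $J\equiv0$ and $P_f$ is constant. Finally, $J(1)=0$ and (8) give $\int_{v>0}vf(1,v)\,dv=j$. So (8) is the missing boundary condition (3).

### Step 4. The estimates

By (5), (7) and Lemma 1,

$$|\rho_f(x)-1|+|P_f-1|\le C\omega(\varepsilon),\qquad |\rho_f(x)-\rho_f(y)|\le C\omega(\varepsilon|x-y|).$$

Since $\rho_f,P_f\in[\frac12,\frac32]$ and $P_f$ is constant, these bounds imply (4) for $f$. The mass $\mu$ of $f$ satisfies $\mu\ge\frac12$ and $|\mu-1|\le C\omega(\varepsilon)$. So $f/\mu$ has mass one and still satisfies (4). This proves Theorem 1. ∎

## 3. Complement: proof of Theorem 2

We keep the normalisation $T_1T_2=1$, the assumption $\varepsilon\le A$ with $A\ge8$, and the convention on constants. Note that $1/\kappa\le\varepsilon\le A$.

Let $f$ be any steady state. Its moments are positive and continuous, so $S_f$ lies between two positive Gaussians independent of $x$. By (6), the outgoing fluxes are positive. So the inflow values, and then $f$ itself, also lie between two such Gaussians. This justifies the differentiations under the integral sign below. As in Step 3, $J\equiv0$ and $P_f$ is constant. After multiplication by a positive constant, $f$ satisfies (8).

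**Lemma 2.** *Every steady state satisfying (8) has $c\le\rho_f\le C$ and $c\le P_f\le C$.*

The use of entropy production in (iii) below is in the spirit of [1]. The velocity splitting in (iv) is of the kind used in [7].

*Proof.* We drop the subscript $f$. Write $f=f^{\rm w}+f^{\rm c}$ for the wall term and the collision term in (6). Then

$$0\le f^{\rm c}(x,v)\le\min\Big\{\sup_\Omega S,\ \frac1{\kappa|v|}\int_0^1S(y,v)\,dy\Big\}. \tag{9}$$

*(i) Lower bounds.* Let $\alpha j$ be the outgoing flux at $x=0$, so that $f(0,v)=\alpha F(v)$ for $v>0$. The outgoing flux at $x=1$ is $j$.

For $|v|\ge\sqrt{T_1}$, the exponential factor in $f^{\rm w}$ is at least $e^{-A}$. On each half-line, these velocities carry at least a fixed fraction of $\int|v|^kF\,dv$, for $k=0,1,2$. Keeping only $f^{\rm w}$ in the two outgoing fluxes therefore gives $\alpha j\ge cj$ and $j\ge c\alpha j$. Hence $c\le\alpha\le C$, and

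$$cF\,\mathbf 1_{\{|v|\ge\sqrt{T_1}\}}\le f^{\rm w}\le CF. \tag{10}$$

In particular, $\rho\ge c$ and $P\ge c$.

*(ii) The pressure.* At $x=0$, the term $f^{\rm c}$ vanishes for $v>0$. So $\int|v|f^{\rm c}(0,v)\,dv\le\alpha j\le C$. By (9), $\int|v|^3f^{\rm c}(0,v)\,dv\le P/\kappa\le AP$. The Cauchy–Schwarz inequality and (10) give $P\le C+C\sqrt P$. Thus $P\le C$.

*(iii) The mass.* Put

$$H(x)=\int vf\log f\,dv,\qquad D(x)=\int(f-S)\log(f/S)\,dv .$$

The integrand of $D$ is nonnegative. Since $1+\log S$ is a linear combination of $1$ and $v^2$, we have $\int(S-f)(1+\log S)\,dv=0$. So (1) gives $\kappa H'=-D$.

The difference $H(0)-H(1)$ is the integral of $|v|f\log f$ over the incoming velocities at both walls, minus the same integral over the outgoing velocities. For incoming velocities, $f\log f\le f^2\le CF^2$, and by (5),

$$\int|v|F^2\,dv=\frac{j^2}{2T_1}+\frac{j^2}{2T_2}\le1.$$

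For outgoing velocities, use the elementary inequality $-z\log z\le|v|z+e^{-|v|}$, valid for $z>0$. It shows that each wall contributes at most $P+1$. Hence

$$\int_0^1D\,dx\le C\kappa .$$

We now bound $D$ from below. On $I=[-2\sqrt{T_2},-\sqrt{T_2}]$, (5) and (10) give $f\ge cT_2^{-3/2}$. Since $c\le P\le C$, it follows that

$$S/f\le C(\rho T_2)^{3/2}e^{-c\rho T_2}\qquad\text{on } I .$$

Recall that $T_2\ge1$. So there is $C_1$, depending only on $A$, such that $\rho(x)\ge C_1$ implies $S\le f/2$ and $\log(f/S)\ge c\rho T_2$ on $I$. At such points,

$$D\ge c\,|I|\,T_2^{-3/2}\rho T_2=c\rho .$$

Thus $\rho\le C_1+CD$ everywhere, and $\int_0^1\rho\,dx\le C_1+C\kappa\le C\kappa$.

*(iv) The density.* Let $R=\max\rho$, so that $\sup S\le CR^{3/2}$. For $V>0$, use the first bound in (9) when $|v|\le V$ and the second when $|v|>V$. With (10) and (iii), this gives

$$R\le C+CVR^{3/2}+\frac1{\kappa V}\int_0^1\rho\,dx\le C\big(1+VR^{3/2}+V^{-1}\big).$$

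Taking $V=R^{-3/4}$ gives $R\le C(1+R^{3/4})$. Hence $R\le C$. ∎

**Proof of (b) and (c).** Let $f$ be a steady state normalised by (8). It satisfies (7). By Lemma 2, $S_f\le Ce^{-v^2/A'}$ for some $A'\ge A$ depending only on $A$. Apply Lemma 1 with $A'$ in place of $A$. Then repeat Step 4, using the bounds of Lemma 2 in place of $[\frac12,\frac32]$. This proves (b).

For $A=8$, the same argument gives $\|f-F\|_X\le C\omega(\varepsilon)$ with an absolute constant. For small $\varepsilon$, the function $f-F$ therefore lies in $B$, and so it is the unique fixed point of $\Psi$. This proves (c). ∎

**Proof of (a).** We use the Leray–Schauder theorem [6, Theorem 11.6]:

> Let $E$ be a Banach space, and let $\Phi:E\times[0,1]\to E$ be continuous and map bounded sets to relatively compact sets. Suppose that $\Phi(\cdot,0)=0$ and that the solutions of $u=\Phi(u,\sigma)$ are bounded uniformly in $\sigma\in[0,1]$. Then $\Phi(\cdot,1)$ has a fixed point.

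Take $E=C([0,1];\mathbb R^2)$. For $0<\sigma\le1$, let $L_\sigma$ be the operator of Lemma 1 with Knudsen number $\kappa/\sigma$. This replaces $\varepsilon$ by $\sigma\varepsilon$. Put $L_0=0$. For $u=(u_1,u_2)\in E$, define

$$f=F+L_\sigma\big(m(e^{u_1},e^{u_2},v)-F\big),\qquad \Phi(u,\sigma)=(\log\rho_f,\log P_f).$$

As in Step 3, $f>0$, and (6) gives $f\ge e^{-1/(\kappa|v|)}F$ for $v<0$. So $\rho_f$ and $P_f$ have a positive lower bound independent of $(u,\sigma)$. By (5), $\Phi(\cdot,0)=0$.

For $u$ in a bounded set, Lemma 1 applies with one choice of $A$ and $K$, for all $\sigma>0$. The functions $\Phi(u,\sigma)$ are then uniformly bounded and equicontinuous. By the Arzelà–Ascoli theorem, they form a relatively compact set.

At $\sigma=0$, continuity of $\Phi$ follows from $\|f-F\|_X\le CK\omega(\sigma\varepsilon)$. If $(u_n,\sigma_n)\to(u,\sigma)$ with $\sigma>0$, dominated convergence in (6), in (2) and in the moments gives $\Phi(u_n,\sigma_n)\to\Phi(u,\sigma)$ at each $x$. Equicontinuity makes this convergence uniform.

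Finally, suppose $u=\Phi(u,\sigma)$ with $\sigma>0$. Then $m(e^{u_1},e^{u_2},v)=S_f$. By Step 3, $f$ is a steady state with Knudsen number $\kappa/\sigma$ and satisfies (8). Lemma 2, with $A=\max\{8,\varepsilon\}$, bounds $u$ independently of $\sigma$.

So $\Phi(\cdot,1)$ has a fixed point. The corresponding $f$, divided by its mass, is the required steady state. ∎
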